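# A short proof of the semiclassical limit of unit-area quantum disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Tu proved that for $0<W<2$ the unit-area quantum disk of weight $W$ converges, as $\gamma\downarrow0$, to a surface of constant positive curvature. Their proof rests on a joint large-deviation principle for the field and its area, and on the sharp Onofri inequality. We give a short proof that uses neither. Sample about $W/\gamma^2$ points from the quantum area. Given these points, the field is their logarithmic potential plus a vanishing noise. By the law of large numbers, the points also reproduce the area measure. Hence every limit solves Liouville's equation, which we solve using the fact that bounded entire functions are constant.

## 1. Introduction

### 1.1 The theorem

Fix $0<W<2$. Throughout, $\gamma\in(0,1)$ is sufficiently small in terms of $W$, and
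$$p=\frac W{\gamma^2}-\frac12,\qquad w=\gamma^2p .$$
Let $S=\mathbb R\times(0,\pi)\subset\mathbb C$ and $\bar S=\mathbb R\times[0,\pi]$. We write $z=t+i\theta$, $z'=t'+i\theta'$, $z_j=t_j+i\theta_j$, and $dz$ for planar Lebesgue measure. Functions of $t$ are also viewed as functions on $S$. Let $B$ be two-sided Brownian motion with covariance $|t|+|t'|-|t-t'|$, and put
$$Y(t)=\gamma B(t)-w|t| .$$

The weight-$W$ disk in its maximum embedding is built from two independent fields.

* The *radial field* $r$, called $\gamma R_\gamma$ in [FT], has independent halves $(r(\pm t))_{t\ge0}$. Each is distributed as $(Y(t))_{t\ge0}$ conditioned to stay negative: start at $-\varepsilon$, condition never to hit $0$, and let $\varepsilon\downarrow0$.
* The *lateral field* $X$ is the centered Gaussian field on $S$ with covariance

$$
\begin{aligned}
G(z,z')&=2\sum_{k\ge1}\frac{e^{-k|t-t'|}}k\cos k\theta\,\cos k\theta'\\
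&=|t-t'|-\log\Big|2\sinh\frac{z-z'}2\Big|-\log\Big|2\sinh\frac{z-\bar z'}2\Big| .
\end{aligned}\tag{1}
$$

Let $M=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma X_\varepsilon(z)}dz$, where $X_\varepsilon$ is the circle average. Since $r$ is continuous, the quantum area measure of $r/\gamma+X$ is $e^rM$. The unit-area law $\mathbb Q$, the rescaled unit-area field $\Phi=\gamma h^{(1)}_\gamma$ and its area measure $\mu$ are defined by
$$Z=\int_Se^r\,dM,\qquad d\mathbb Q=\frac{Z^p\,d\mathbb P}{\mathbb EZ^p},\qquad \Phi=r+\gamma X-\log Z,\qquad \mu=\frac{e^rM}Z .$$
Lemma 1 below shows that $0<\mathbb EZ^p<\infty$.

**Theorem** ([FT, Theorem 2.1]). *Let $\phi_W(t)=\log\frac W{4\pi}-2\log\cosh\frac{Wt}2$. As $\gamma\downarrow0$, the following hold in $\mathbb Q$-probability.*

1. *$\Phi\to\phi_W$ in $H^{-s}_{\rm loc}(S)$, for every $s>0$.*
2. *$\mu\to e^{\phi_W}dz$ weakly, both on $S$ and on $[-\infty,\infty]\times[0,\pi]$.*

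### 1.2 Previous work

Lacoin, Rhodes and Vargas [LRV] established the semiclassical limit of Liouville theory in negative curvature. Gordina, Kopfer and Sturm [GKS] treat even-dimensional manifolds with nonpositive total $Q$-curvature. Here the curvature is positive, and the area enters through a large positive power.

To my knowledge, the only existing proof of the theorem is that of Fan and Tu [FT]. It has three parts.

* A joint large-deviation principle for the fields and the area is proved, using Fourier and spatial cutoffs, hypercontractivity, a comparison of regularizations and the extended contraction principle.
* This is extended to Laplace bounds for an unbounded weight.
* The resulting variational problem is solved, using Pitman's transform, a reflection identity, coercivity, and the sharp Onofri inequality with its equality cases.

### 1.3 What is new

This paper gives a new and much shorter proof of the full theorem. It uses no large deviations, no cutoff approximation of the area, no variational problem and no sharp inequality. The only lower bound it needs on $\mathbb EZ^p$ is Jensen's.

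The idea is to sample $n=\lfloor p\rfloor$ points from $\mu$, which reduces the weight $Z^p$ to the harmless weight $Z^{p-n}$. There are four steps.

1. One moment bound shows that the area neither escapes to infinity nor forms atoms (Section 3).
2. After a random translation, the conditional law of the field given the points is explicit (Section 4).
3. This conditional law concentrates at the logarithmic potential of the points (Section 5).
4. The points also approximate $\mu$, so every limit solves a closed equation. Its only solutions are the translates of $\phi_W$, and the embedding selects one of them (Sections 6 and 7).

We never have to analyze the joint density of the points.

Several ingredients are borrowed, although all five lemmas are proved here. The treatment of collisions in Lemma 1 is classical for point vortices [CLMP, K], whose mean-field theory motivates the approach; it is also used in [FT, Lemma 3.6]. Lemma 2 is a form of the uniform embedding of Ang, Holden and Sun [AHS, Section 2.3]. The use of Jensen's inequality in Lemma 4 is due to Brezis and Merle [BM]. Lemma 5 adapts the classical Schwarzian-derivative argument for metrics with two conical points; see [T, JWZ].

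Fan and Tu also obtain exponential concentration, the free energy and a large-deviation principle for $\Phi$. These are not part of the theorem, and we do not reprove them.

## 2. Preliminaries

For $z,z'\in\bar S$, no point of $\{z',\bar z'\}+2\pi i\mathbb Z$ is closer to $z$ than $z'$ is. Use the closed form in (1) when $|t-t'|\le1$, and the series otherwise. This gives
$$|G(z,z')|\le2\log^+\frac1{|z-z'|}+Ce^{-|t-t'|}.\tag{2}$$
The function $G(z,z')+\log|z-z'|$ is continuous on $S\times S$ and equals $-\log(2\sin\theta)$ on the diagonal. So $M$ is the Gaussian multiplicative chaos of $X$ with reference density
$$\omega(z)=(2\sin\theta)^{-\gamma^2/2}.$$

We quote three textbook facts, each at fixed $\gamma$.

**(A) Existence** [BP, Chapters 1–3]. Almost surely, $X\in H^{-s}_{\rm loc}(S)$ for all $s>0$, and $M$ is a nonzero Radon measure on $S$ without atoms. The law of $(X,M)$ is invariant under horizontal translations.

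**(B) Girsanov's formula.** For $k\ge1$ and measurable $F\ge0$, with $g_{\mathbf z}=\sum_{j\le k}G(\cdot,z_j)$,
$$
\mathbb E\int_{S^k}F(X,M,\mathbf z)\prod_jM(dz_j)=\int_{S^k}\mathbb EF\big(X+\gamma g_{\mathbf z},\,e^{\gamma^2g_{\mathbf z}}M,\,\mathbf z\big)\prod_{i<j}e^{\gamma^2G(z_i,z_j)}\prod_j\omega(z_j)\,dz_j .
$$
For $k=1$ this is [BP, Theorem 3.16], applied on an exhaustion of $S$. The shift multiplies $M$ by $e^{\gamma^2G(\cdot,z_1)}$ because $G(\cdot,z_1)$ is continuous off $z_1$ and $M$ has no atoms. The general case follows by applying this $k$ times.

**(C) Williams' theorem** [W]; see also [V, Lemma 3.1]. The process $(Y(t))_{t\ge0}$ attains its maximum at a unique time $\zeta$. The path $(Y(\zeta+t)-Y(\zeta))_{t\ge0}$ is independent of $(Y(t))_{0\le t\le\zeta}$ and has the law of $(r(t))_{t\ge0}$.

**Notation.** Fix $s>0$ and consider the Polish space
$$\mathcal E=C(\mathbb R)\times H^{-s}_{\rm loc}(S)\times\mathcal P(\bar S).$$
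Here $C(\mathbb R)$ has the locally uniform topology, and the space $\mathcal P(\bar S)$ of probability measures has the weak topology. Let $T_\tau$ be translation to the right by $\tau$. Its action $\mathbb R\times\mathcal E\to\mathcal E$ is jointly continuous.

Consider a triple consisting of a function $f\in C(\mathbb R)$, a field $v$ and a measure $m$. Call $A=\int e^fdm$ its *area*. If $0<A<\infty$, its *normalization* is
$$[f,v,m]=\big(f-\log A,\ v,\ e^fm/A\big)\in\mathcal E .$$
We shall prove that
$$\Sigma:=[r,\gamma X,M]\ \longrightarrow\ \Sigma_*:=(\phi_W,\,0,\,e^{\phi_W}dz)\qquad\text{in }\mathbb Q\text{-probability}.\tag{3}$$
This implies the theorem. Indeed, $\Phi$ is the sum of the first two components of $\Sigma$, and $\mu$ is the third. Weak convergence on $\bar S$ implies weak convergence on the compactification. It also implies weak convergence on $S$, since all the measures, including the limit, are carried by $S$.

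## 3. The area neither escapes nor forms atoms

**Lemma 1.** *Let $\lambda(dz)=e^{-W|t|/5}dz$ and $\alpha=(2-W)/8$. Then $0<\mathbb EZ^p<\infty$, and there is $C=C(W)$ such that*
$$\big(\mathbb E_{\mathbb Q}\,\mu(D)^p\big)^{1/p}\le C\lambda(D)^\alpha\qquad\text{for all Borel }D\subset\bar S.\tag{4}$$
*Consequently the mean measures $\mathbb E_{\mathbb Q}\mu$ are tight on $\bar S$, the laws of $\mu$ are tight, and every limit in law of $\mu$ as $\gamma\downarrow0$ is almost surely nonatomic.*

*Proof.* Brownian motion with generator $\gamma^2\partial_x^2-w\partial_x$, started at $x<0$, avoids $0$ with probability $1-e^{px}$. So each half of $r$ has generator
$$\mathcal A=\gamma^2\partial_x^2-w\coth(p|x|/2)\,\partial_x .$$
Since $1\le\coth y\le1+1/y$ for $y>0$,
$$\mathcal Ae^{px/2}\le-\tfrac{pw}4e^{px/2},\qquad \mathcal A(10+x^2)\le6\gamma^2+2w|x|\le10+x^2 .$$
Itô's formula and Fatou's lemma give
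$$\mathbb Ee^{pr(t)/2}\le e^{-pw|t|/4},\qquad \mathbb E\,r(t)^2\le10e^{|t|}.\tag{5}$$
By Jensen's inequality and the second bound,
$$(\mathbb EZ^p)^{1/p}\ge\mathbb EZ\ge\int_{[0,1]\times(0,\pi)}e^{\mathbb Er(t)}\omega\,dz\ge c>0,\tag{6}$$
with $c$ independent of $\gamma$.

Let $k=\lceil p\rceil$. Since $r\le0$, Hölder's inequality and the first bound in (5) give
$$\mathbb E\prod_{j\le k}e^{r(t_j)}\le\prod_j\big(\mathbb Ee^{kr(t_j)}\big)^{1/k}\le\prod_j\big(\mathbb Ee^{pr(t_j)/2}\big)^{1/k}\le\prod_je^{-W|t_j|/5}.$$
By (2), $e^G\le J^2$, where $J(z,z')=C\max(1,|z-z'|^{-1})\ge1$. By the arithmetic–geometric mean inequality,
$$\prod_{i<j}e^{\gamma^2G(z_i,z_j)}\le\prod_i\prod_{j\ne i}J(z_i,z_j)^{\gamma^2}\le\frac1k\sum_i\prod_{j\ne i}J(z_i,z_j)^{k\gamma^2}.$$
Insert both bounds into (B). In the $i$th term, integrate first over the $z_j$ with $j\neq i$. This gives the first inequality below, and Hölder's inequality gives the second:
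$$
\begin{aligned}
\Big\|\int_De^r\,dM\Big\|_{L^k(\mathbb P)}&\le\sup_z\int_DJ(z,\cdot)^{k\gamma^2}\omega\,d\lambda\\
&\le\sup_z\big\|J(z,\cdot)^{k\gamma^2}\big\|_{L^{1/(1-2\alpha)}(\lambda)}\ \|\omega\|_{L^{1/\alpha}(\lambda)}\ \lambda(D)^\alpha .
\end{aligned}
$$
Both norms on the right stay bounded as $\gamma\downarrow0$. For the first, this is because $k\gamma^2/(1-2\alpha)\to4W/(2+W)<2$. Taking $D=S$ shows that $\mathbb EZ^p<\infty$. Now (4) follows from (6), from $p\le k$, and from the identity
$$\mathbb E_{\mathbb Q}\,\mu(D)^p=\mathbb E\Big[\Big(\int_De^r\,dM\Big)^p\Big]\Big/\mathbb EZ^p .$$

Taking $D=\{|t|>R\}$ in (4) shows that the mean measures are tight, and hence so are the laws of $\mu$. For an open disc $D$ meeting $S$, Markov's inequality gives
$$\mathbb Q\big(\mu(D)>2C\lambda(D)^\alpha\big)\le2^{-p}\to0 .$$
This event is open in $\mathcal P(\bar S)$. So any limit $\mu_0$ almost surely satisfies $\mu_0(D)\le2C\lambda(D)^\alpha$ for all such discs with rational center and radius. It therefore has no atoms. ∎

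## 4. The field given $n$ sampled points

A uniformly random translation removes the conditioning from $r$.

**Lemma 2.** *There is $c_\gamma\in(0,\infty)$ such that*
$$\int_{\mathbb R}\mathbb E\,\Gamma(T_\tau r)\,d\tau=c_\gamma\,\mathbb E\,\Gamma(Y)$$
*for every measurable $\Gamma:C(\mathbb R)\to[0,\infty]$ that satisfies $\Gamma(f+x)=e^{px}\Gamma(f)$ for all constants $x$.*

*Proof.* Let $\Lambda$ be the law of the path $Y+x$ under $\mathbb P\otimes e^{-px}dx$. The measure $e^{-px}dx$ is reversible for the generator $\gamma^2\partial_x^2-w\partial_x$. Hence $\Lambda$ is invariant under translations and reflection of time.

Write the path as $T_\tau\xi+b$, where $\tau$ and $b$ are the location and height of its maximum. The event $E=\{0<\tau\le1,\ b\ge0\}$ satisfies
$$\Lambda(E)\le p^{-1}\mathbb Ee^{p\max_{[0,1]}Y}<\infty .$$
The measure $e^{pb}\Lambda$ is invariant under translations of $(\tau,b)$. So $(\tau,b,\xi)$ has law $d\tau\otimes e^{-pb}db\otimes\Pi$ under $\Lambda$, for a finite nonzero measure $\Pi$.

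The event $E$ is determined by $x$, the left half of $Y$, and the right half of $Y$ up to its maximum. By (C), conditionally on $E$, the right half of $\xi$ is independent of its left half and is distributed as the right half of $r$. By reflection symmetry, $\Pi$ is therefore a multiple of the law of $r$.

Now integrate $\Gamma(f)\mathbf 1_{\{0\le f(0)\le1\}}$ against $\Lambda(df)$. In the coordinates $(x,Y)$ we get $\mathbb E\Gamma(Y)$. In the coordinates $(\tau,b,\xi)$ we get $\int\mathbb E\Gamma(T_\tau r)\,d\tau$ times the total mass of $\Pi$. ∎

Put
$$n=\lfloor p\rfloor,\qquad a=p-n\in[0,1),\qquad \beta=\gamma^2n .$$
Thus $\beta\le W$ and $\beta\to W$. Under $\mathbb Q$, given the fields, sample $z_1,\dots,z_n$ independently from $\mu$. Then sample $\tau$ uniformly from $[-t_1,1-t_1]$. Define
$$\tilde\Sigma=T_\tau\Sigma,\qquad\tilde\mu=T_\tau\mu,\qquad\tilde\eta=T_\tau\eta_{\mathbf z},\qquad\text{where }\eta_{\mathbf z}=\frac1n\sum_j\delta_{z_j}.$$
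For $\nu\in\mathcal P(\bar S)$, define the radial, lateral and total potentials
$$\ell_\nu(t)=\int\big(|t'|-|t-t'|\big)\,\nu(dz'),\qquad G_\nu(z)=\int G(z,z')\,\nu(dz'),\qquad U_\nu=\ell_\nu+G_\nu .$$

**Lemma 3.** *Conditionally on $\tilde\eta=\eta$, the triple $\tilde\Sigma$ is distributed as*
$$\Sigma_\eta=\big[\gamma B+\beta\ell_\eta-a\gamma^2|t|,\ \ \gamma X+\beta G_\eta,\ \ e^{\beta G_\eta}M\big]\tag{7}$$
*under the probability measure $d\mathbb P_\eta=Z_\eta^a\,d\mathbb P/\mathbb EZ_\eta^a$. Here $Z_\eta$ is the area of the triple in (7) before normalization.*

*Proof.* For measurable $F\ge0$ and deterministic $f\in C(\mathbb R)$, let
$$\Gamma(f)=\mathbb E\bigg[\Big(\int e^fdM\Big)^a\int_{S^n}\mathbf 1_{\{0\le t_1\le1\}}\,F\big([f,\gamma X,M],\eta_{\mathbf z}\big)\prod_je^{f(t_j)}M(dz_j)\bigg],$$
where the integrand is read as $0$ if $\int e^fdM=\infty$. Since $a+n=p$, we have $\Gamma(f+x)=e^{px}\Gamma(f)$. The definition of $\mathbb Q$ and the translation invariance of $(X,M)$ give the first equality below, and Lemma 2 gives the second:
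$$\mathbb E_{\mathbb Q}F(\tilde\Sigma,\tilde\eta)=\frac1{\mathbb EZ^p}\int_{\mathbb R}\mathbb E\,\Gamma(T_\tau r)\,d\tau=\frac{c_\gamma}{\mathbb EZ^p}\,\mathbb E\,\Gamma(Y).$$

Here and below $B$ is independent of $X$, and $\int e^YdM$ has finite mean because $\gamma^2<w$. Apply (B) to $\mathbb E\Gamma(Y)$, writing $\eta=\eta_{\mathbf z}$. This replaces $(\gamma X,M)$ by $(\gamma X+\beta G_\eta,\,e^{\beta G_\eta}M)$.

Next fix $\mathbf z$. By the Cameron–Martin formula, the weight $\prod_je^{\gamma B(t_j)}$ contributes a deterministic factor and shifts $Y$ by
$$\gamma^2\sum_j\big(|t|+|t_j|-|t-t_j|\big)=\beta|t|+\beta\ell_\eta(t).$$
As $w-\beta=a\gamma^2$, we obtain
$$\mathbb E_{\mathbb Q}F(\tilde\Sigma,\tilde\eta)=\int\mathbb E\big[Z_\eta^a\,F(\Sigma_\eta,\eta)\big]\,\kappa(d\eta)$$
for a measure $\kappa$ that does not depend on $F$. So $\tilde\eta$ has law $\mathbb E[Z_\eta^a]\,\kappa(d\eta)$, and the conditional law is as stated. ∎

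## 5. The limit of the conditional law

**Lemma 4.** *Let $\gamma\downarrow0$ along a sequence. Suppose that deterministic measures $\eta=\eta_\gamma\in\mathcal P(\bar S)$ converge to a nonatomic $\nu\in\mathcal P(\bar S)$. Then $e^{WU_\nu}\in L^1(S)\cap L^3(S)$, and*
$$\Sigma_\eta\longrightarrow\Psi(\nu):=\big[W\ell_\nu,\ WG_\nu,\ e^{WG_\nu}dz\big]\qquad\text{in }\mathbb P_\eta\text{-probability}.$$

*Proof.* Constants may depend on the sequence, and all bounds are for sufficiently small $\gamma$.

*Step 1: the potentials converge.* The kernel $|t'|-|t-t'|$ is continuous, bounded in absolute value by $|t|$, and $1$-Lipschitz in $t$. So $\ell_\eta\to\ell_\nu$ locally uniformly. By (1) and (2), the map $z'\mapsto G(\cdot,z')$ is bounded and continuous from $\bar S$ to $L^2(S)$. So
$$\|G_\eta-G_\nu\|_{L^2}^2=\iint\big\langle G(\cdot,z'),G(\cdot,z'')\big\rangle\,(\eta-\nu)(dz')\,(\eta-\nu)(dz'')\to0 .$$

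*Step 2: the mean area density converges.* Before normalization, the area measure in (7) is $\rho_\gamma N$, where
$$\rho_\gamma=\omega\,e^{\beta U_\eta+(1-a)\gamma^2|t|},\qquad N=\omega^{-1}e^{\gamma B(t)-\gamma^2|t|}M,\qquad \mathbb EN(dz)=dz .$$
By Step 1, $\rho_\gamma\to\rho:=e^{WU_\nu}$ locally in measure. We show that the convergence holds in $L^1(S)$.

By tightness, choose $R$ with $\eta(|t'|>R)\le1/4$ for all $\gamma$. The kernel of $\ell_\eta$ is at most $2R-|t|$ when $|t'|\le R$, and at most $|t|$ always. Hence
$$\ell_\eta(t)\le2R-|t|/2.\tag{8}$$

There is $\delta\in(0,1)$ such that, for all small $\gamma$, every disc of radius $\delta$ has $\eta$-mass at most $1/24$. Otherwise tightness would produce an atom of $\nu$. Use (2) and $\beta\le2$, and then Jensen's inequality for the subprobability measure $24\eta$ on such a disc:
$$e^{6\beta G_\eta(z)}\le C\exp\Big(24\int_{|z'-z|<\delta}\log\frac1{|z-z'|}\,\eta(dz')\Big)\le C'\big(1+g(z)\big),\tag{9}$$
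where
$$g(z)=\int_{|z'-z|<\delta}\frac{\eta(dz')}{|z-z'|},\qquad\int_Sg\,dz\le2\pi .$$
By (8) and (9),
$$\rho_\gamma^3\le Ce^{-W|t|}\,\omega^3e^{3\beta G_\eta}\le C'e^{-W|t|}(\omega^6+1+g).$$
So $\int\rho_\gamma^3e^{W|t|/2}dz$ is bounded, and Fatou's lemma gives $\rho\in L^3(S)$. Hölder's inequality gives
$$\int_D\rho_\gamma\,dz\le C\Big(\int_De^{-W|t|/4}dz\Big)^{2/3}$$
for all Borel $D\subset S$. By Vitali's theorem, $\rho_\gamma\to\rho$ in $L^1(S)$.

*Step 3: the noise vanishes.* For $\psi\in C_c(S)$, formula (B), the bound (2) and dominated convergence give
$$\operatorname{Var}\int\psi\,dN=\iint\psi(z)\psi(z')\Big(e^{\gamma^2(G(z,z')+|t|+|t'|-|t-t'|)}-1\Big)dz\,dz'\to0 .$$
For bounded continuous $f$, since $N$ has mean $dz$,
$$\mathbb E\Big|\int f\rho_\gamma\,dN-\int f\rho\,dz\Big|\le\|f\rho_\gamma-\psi\|_{L^1}+\Big(\operatorname{Var}\int\psi\,dN\Big)^{1/2}+\|\psi-f\rho\|_{L^1}.$$
Let $\gamma\downarrow0$, and then let $\psi\to f\rho$ in $L^1$. This shows that the left side tends to $0$. Also $\gamma B\to0$ in $C(\mathbb R)$ and $\gamma X\to0$ in $H^{-s}_{\rm loc}(S)$. Together with Step 1, this gives $\Sigma_\eta\to\Psi(\nu)$ in $\mathbb P$-probability.

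Finally, the case $f=1$ says that $Z_\eta/\int\rho\,dz\to1$ in $L^1(\mathbb P)$. Since $|x^a-1|\le|x-1|$ for $x>0$, the density $d\mathbb P_\eta/d\mathbb P$ also tends to $1$ in $L^1(\mathbb P)$. So the convergence holds under $\mathbb P_\eta$ as well. ∎

## 6. Solving the limiting equation

**Lemma 5.** *Let $\nu\in\mathcal P(\bar S)$ and $\phi=WU_\nu+\text{const}$. Suppose that $\nu=e^\phi dz$ and $e^\phi\in L^3(S)$. Then $\phi=T_\sigma\phi_W$ for some $\sigma\in\mathbb R$.*

*Proof.* By (1),
$$U_\nu(z)=\int_S\Big(|t'|-\log\Big|2\sinh\frac{z-z'}2\Big|-\log\Big|2\sinh\frac{z-\bar z'}2\Big|\Big)e^{\phi(z')}dz' .$$
This formula extends $\phi$ to a continuous function on $\mathbb C$ that is even and $2\pi$-periodic in $\theta$. The extension solves
$$\Delta\phi=-2\pi We^\phi\quad\text{on }\mathbb C\tag{10}$$
in the sense of distributions, so it is smooth by elliptic regularity.

With $\partial=\frac12(\partial_t-i\partial_\theta)$,
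$$\partial\phi(z)=-\frac W4\int_S\Big(\coth\frac{z-z'}2+\coth\frac{z-\bar z'}2\Big)e^{\phi(z')}dz' .$$
For $z\in\bar S$, the bracket equals $2\operatorname{sgn}(t-t')+O(|z-z'|^{-1})$. The contribution of the error term tends to $0$ as $|t|\to\infty$. To see this, use Hölder's inequality and $e^\phi\in L^3$ where $|z-z'|<1$, and dominated convergence elsewhere. Hence
$$\partial\phi\to\mp W/2\qquad\text{as }t\to\pm\infty,\text{ uniformly in }\theta.\tag{11}$$

Let $\Theta=\partial^2\phi-\frac12(\partial\phi)^2$. By (10),
$$4\bar\partial\Theta=\partial\Delta\phi-\partial\phi\,\Delta\phi=0,$$
so $\Theta$ is entire. Let $\chi$ be a smooth, rotation-invariant, compactly supported probability density. By the mean value property and (11),
$$\Theta=\chi*\Theta=(\partial\chi)*\partial\phi-\tfrac12\,\chi*(\partial\phi)^2\longrightarrow-W^2/8\qquad\text{as }|t|\to\infty,$$
uniformly in $\theta$. Being periodic in $\theta$, the function $\Theta$ is bounded. Therefore $\Theta\equiv-W^2/8$.

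The positive function $u=e^{-\phi/2}$ satisfies $\partial^2u=-\frac12\Theta u=\frac{W^2}{16}u$. The imaginary and real parts of this equation are
$$u_{t\theta}=0,\qquad u_{tt}-u_{\theta\theta}=\tfrac{W^2}4u .$$
So $y=u_\theta$ depends only on $\theta$ and solves $y''+\frac{W^2}4y=0$. By evenness and periodicity, $y(0)=y(\pi)=0$. Since $0<W<2$, we have $\sin(\pi W/2)\ne0$, and so $y=0$.

Thus $u=c_+e^{Wt/2}+c_-e^{-Wt/2}$, and $c_\pm>0$ by (11). That is, $\phi=\text{const}-2\log\cosh(W(t-\sigma)/2)$ for some $\sigma$. The condition $\int_Se^\phi dz=1$ makes the constant equal to $\log\frac W{4\pi}$. ∎

## 7. Proof of the theorem

We write $\Rightarrow$ for convergence in law under $\mathbb Q$. To prove (3), it suffices to show that every sequence $\gamma\downarrow0$ has a subsequence along which $\Sigma\Rightarrow\Sigma_*$.

**The points reproduce the area.** By Lemma 1, $\mu$ is tight. So is $\tau$, because $z_1$ has law $\mathbb E_{\mathbb Q}\mu$. Pass to a subsequence along which $(\tau,\mu)$ converges in law. The points are conditionally independent samples from $\mu$, so for bounded continuous $f$,
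$$\mathbb E_{\mathbb Q}\Big|\int f\,d\eta_{\mathbf z}-\int f\,d\mu\Big|^2\le\frac{\|f\|_\infty^2}n\to0 .$$
Hence $\eta_{\mathbf z}$ converges, jointly with $(\tau,\mu)$, to the same limit as $\mu$. Translating by $\tau$ gives
$$(\tilde\mu,\tilde\eta)\Rightarrow(\nu,\nu)\tag{12}$$
for a random $\nu\in\mathcal P(\bar S)$. By Lemma 1, $\nu$ is almost surely nonatomic.

**The points determine the field.** Let $F$ be bounded and continuous on $\mathcal E\times\mathcal P(\bar S)$. By Lemma 3,
$$\mathbb E_{\mathbb Q}F(\tilde\Sigma,\tilde\eta)=\mathbb E_{\mathbb Q}F_\gamma(\tilde\eta),\qquad\text{where }F_\gamma(\eta)=\mathbb E_{\mathbb P_\eta}F(\Sigma_\eta,\eta).$$
By Skorokhod's representation theorem, we may realize the convergence $\tilde\eta\to\nu$ almost surely. Lemma 4 then gives $F_\gamma(\tilde\eta)\to F(\Psi(\nu),\nu)$ almost surely. By bounded convergence,
$$(\tilde\Sigma,\tilde\eta)\Rightarrow(\Psi(\nu),\nu).\tag{13}$$

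**Identifying the limit.** The third component of $\tilde\Sigma$ is $\tilde\mu$. Comparing (12) and (13), the third component of $\Psi(\nu)$ equals $\nu$ almost surely. This says that
$$\nu=e^\phi dz,\qquad\text{where }\phi=WU_\nu-\log\int_Se^{WU_\nu}dz .$$
By Lemma 4, $e^\phi\in L^3(S)$. By Lemma 5, $\phi=T_\sigma\phi_W$ for a random $\sigma$. In particular, $G_\nu$ does not depend on $\theta$. Its vertical averages vanish by (1), so $G_\nu=0$. Hence $\Psi(\nu)=T_\sigma\Sigma_*$.

**Undoing the translation.** Along a further subsequence, $(\tau,\tilde\Sigma)\Rightarrow(\tau_0,T_\sigma\Sigma_*)$ for some $\tau_0$. Since $r\le r(0)$, the first component of $\tilde\Sigma$ attains its maximum at $\tau$. This is a closed condition in $\mathbb R\times C(\mathbb R)$, so $T_\sigma\phi_W$ attains its maximum at $\tau_0$. Therefore $\tau_0=\sigma$, and
$$\Sigma=T_{-\tau}\tilde\Sigma\Rightarrow\Sigma_* .$$
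This proves (3), and with it the theorem. ∎
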